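# Which Functors Admit Kantorovich–Rubinstein Duality?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An evaluation function for a set functor induces a Kantorovich and a Wasserstein lifting to pseudometric spaces. We determine when some continuous evaluation function makes the two liftings equal. The classification covers all functors built from the identity and constants by coproducts, finite products, finite powersets, finite distributions and quotients by permutation groups. If infinite distances are allowed, duality is attainable exactly for coproducts of at most continuum many finite products of multiset, nonempty powerset and distribution functors, with at most one constant summand. This includes the squaring functor, the usual counterexample to duality. If distances are bounded, only a single factor is possible. For finitary functors that preserve weak pullbacks and finite sets, we also characterize when the liftings can be brought within every factor $1+\varepsilon$ of each other.

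## 1. Introduction

A behavioral distance measures how far apart two states of a transition system are. For coalgebras of a set functor $F$, Baldan, Bonchi, Kerstan and König [BBKK18] obtain such distances by lifting $F$ to pseudometric spaces. They fix a maximal distance $\top\in(0,\infty]$ and an evaluation function $ev\colon F[0,\top]\to[0,\top]$, and construct two liftings. The Kantorovich distance $d^\uparrow$ is a supremum over nonexpansive test functions, and the Wasserstein distance $d^\downarrow$ is an infimum over couplings.

Their comparison theorem states that $d^\uparrow\le d^\downarrow$ for well-behaved $ev$. Equality is called *Kantorovich–Rubinstein duality*. When it holds, couplings certify upper bounds and test functions certify lower bounds for the same distance. They establish it for the identity, powerset and distribution functors, and give counterexamples for the squaring functor and for subdistributions. Conditions for duality are the first of their open questions.

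Later work handles products and coproducts by allowing a *set* of evaluation functions on the Kantorovich side [HPR25]. We keep the original requirement of one evaluation function on both sides, and ask for which functors it can be met. We assume only that $ev$ is well-behaved and continuous at zero.

We answer this question for the *standard* functors, which are generated by the operations listed in the abstract. Call the functors of $n$-element multisets ($n\ge1$), nonempty finite sets and finite distributions *basic*. Theorem 5.5 says that a standard functor admits duality exactly in the following cases.

- For $\top=\infty$, it is a coproduct of at most continuum many finite products of basic functors, and at most one of these products is the empty product.
- For $\top<\infty$, it is $\emptyset$, $1$, $H$ or $1+H$ with $H$ basic.

In the first case, the common distance can be made to agree with the usual weighted maximum distance on all spaces up to any prescribed finite diameter. Continuity cannot be dropped from the classification (Example 5.7).

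Our second result, Theorem 6.2, characterizes duality up to a factor $1+\varepsilon$ and is not restricted to standard functors. For $\top=\infty$ and a finite nonempty set $A$, the two theorems give the following picture.

| Best attainable | Examples |
|---|---|
| $d^\uparrow=d^\downarrow$ | $X\times X$, $2\times X^A$, lists, finite multisets, subdistributions, $\mathcal P_f(A\times X)$, $\mathcal D(1+A\times X)$ |
| Every factor $1+\varepsilon$, but not equality | cyclic lists, unordered pairs of ordered pairs |
| Not even uniform equivalence | $\mathcal P_f\mathcal P_fX$, $\mathcal P_f(A\times\mathcal DX)$, $\mathcal D\mathcal DX$, $\mathcal D(X\times X)$, $2\times(\mathcal P_fX)^A$ |

**Synopsis.** After a motivating example (Section 2) and preliminaries (Section 3), we construct evaluation functions with duality (Section 4). We then show that no other standard functors have one (Section 5). Section 6 treats approximate duality, and Section 7 discusses related and future work.

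**Notation.** We write $\mathcal P_f$ and $\mathcal P_f^+$ for finite and nonempty finite subsets, $\mathcal D$ for finitely supported distributions, and $\mathcal M_nX=X^n/S_n$. Thus $\mathcal M_1=\mathrm{Id}$. We put $a\ominus b=\max(a-b,0)$ and $\mathfrak c=2^{\aleph_0}$. The Euclidean distance on $[0,\top]$ is $d_e$, with $d_e(\infty,\infty)=0$.

## 2. Motivation

Take $FX=X\times X$ and $\top=\infty$. If $ev$ is symmetric, no test function distinguishes $(x,y)$ from $(y,x)$, so duality fails. The evaluation function has to inspect one coordinate at a time, and the test function has to tell it which one.

A test function can carry this information in an additive constant, since adding a constant preserves nonexpansiveness. Let
$$ev(a,b)=\max(\rho_1(a),\rho_2(b)),$$
where $\rho_1,\rho_2$ are monotone and subadditive. The Wasserstein distance of $(x_1,x_2)$ and $(y_1,y_2)$ is the maximum of the numbers $\rho_i(d(x_i,y_i))$.

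Suppose that on a long interval starting at some $L$ we have $\rho_1\ge\rho_2$ and
$$\rho_1(L+r)=\rho_1(L)+\rho_1(r).$$
If the points are close enough for the values of $f=L+d(x_1,-)$ to lie in this interval, then $f$ witnesses exactly $\rho_1(d(x_1,y_1))$. On another interval the roles of $\rho_1$ and $\rho_2$ can be reversed. We will construct functions that take turns in this way on longer and longer intervals.

## 3. Liftings and Standard Functors

### 3.1. Supports and Couplings

From now on, *functor* means a finitary endofunctor on $\mathit{Set}$ that preserves weak pullbacks. Such a functor preserves injections and inverse images. Hence every $t\in FX$ has a least finite support, and $\operatorname{supp}(Ff(t))=f[\operatorname{supp}t]$.

The fibers of $FX\to F1$ decompose $F$ into a coproduct of *summands* $T$ with $|T1|=1$. A summand is either the constant functor $1$ or satisfies $T\emptyset=\emptyset$. In the second case we call it *connected*, and write $\eta x$ for its unique element with support $\{x\}$.

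A *coupling* of $s,t\in FX$ is an element $\chi\in F(X\times X)$ with $F\pi_1(\chi)=s$ and $F\pi_2(\chi)=t$. Couplings exist exactly when $s$ and $t$ lie in the same summand. A coupling of $s$ and $\eta z$ is supported in $X\times\{z\}$, so it is unique and equals $F(x\mapsto(x,z))(s)$.

### 3.2. Evaluation Functions

For $f\colon X\to[0,\top]$ put $\tilde Ff=ev\circ Ff$.

**Definition 3.1 (Well-Behaved Evaluation Function [BBKK18]).** The function $ev$ is *well-behaved* if it satisfies the following conditions.

- **W1.** If $f\le g$ then $\tilde Ff\le\tilde Fg$.
- **W2.** For $t\in F([0,\top]^2)$ we have $d_e(\tilde F\pi_1(t),\tilde F\pi_2(t))\le\tilde Fd_e(t)$.
- **W3.** We have $ev(u)=0$ if and only if $\operatorname{supp}u\subseteq\{0\}$.

For a pseudometric space $(X,d)$ the two liftings are
$$d^\uparrow(s,t)=\sup_f\,d_e(\tilde Ff(s),\tilde Ff(t)),\qquad d^\downarrow(s,t)=\inf_\chi\,\tilde Fd(\chi).$$
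Here $f\colon X\to[0,\top]$ is nonexpansive, $\chi$ is a coupling of $s$ and $t$, and $\inf\emptyset=\top$. We call $\tilde Fd(\chi)$ the *cost* of $\chi$. For well-behaved $ev$, both are pseudometrics and $d^\uparrow\le d^\downarrow$ [BBKK18].

Given W1, condition W2 is equivalent to *subadditivity* (cf. [BKP23]):
$$h\le f+g\quad\Longrightarrow\quad\tilde Fh\le\tilde Ff+\tilde Fg.$$
Indeed, W2 applied to $h$ and $\min(h,f)$ gives subadditivity. Conversely, apply subadditivity to $\pi_1\le\pi_2+d_e$ and $\pi_2\le\pi_1+d_e$. In particular, every coupling $\chi$ of $s,t$ and every finite-valued $f$ satisfy the one-sided estimate
$$\tilde Ff(t)\le\tilde Ff(s)+\tilde F(f\pi_2\ominus f\pi_1)(\chi).\tag{1}$$

For a connected summand $T$ put $\tau_T(r)=ev(\eta r)$. For a constant summand put $\tau_T=0$.

**Definition 3.2 (Continuity, Duality).** A well-behaved evaluation function is *continuous* if $\tau_T(r)\to0$ as $r\to0$ for every summand $T$. It is *dual* if $d^\uparrow=d^\downarrow$ for all pseudometric spaces. Its liftings are *uniformly equivalent* if for every $\varepsilon>0$ there is $\delta>0$ such that $d^\uparrow(s,t)<\delta$ implies $d^\downarrow(s,t)<\varepsilon$ for all $X,d,s,t$.

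We call $F$ *slim* if it has at most $\mathfrak c$ summands, of which at most one is constant.

**Lemma 3.3 (Summands).** *If the liftings of a well-behaved evaluation function are uniformly equivalent, then $F$ is slim.*

*Proof.* Over a one-point space, the elements of distinct summands $T,T'$ have Wasserstein distance $\top$. Their Kantorovich distance is $\sup_r d_e(\tau_T(r),\tau_{T'}(r))$. Thus the functions $\tau_T$ are pairwise distinct. They are monotone, and there are only $\mathfrak c$ monotone functions on $[0,\top]$. Two constant summands would both have $\tau_T=0$. ∎

### 3.3. Standard Functors

**Definition 3.4 (Standard Functor).** The *standard* functors form the smallest class that contains $\mathrm{Id}$ and all constant functors and is closed under arbitrary coproducts, finite products, and the operations
$$F\mapsto\mathcal P_fF,\qquad F\mapsto\mathcal DF,\qquad F\mapsto F^n/G\quad(G\le S_n).$$

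This class is closed under composition. It contains the *analytic* functors [Joy86], which are the coproducts of functors $X^n/G$.

**Lemma 3.5 (Normal Form).** *Every summand of a standard functor has the form*
$$T=(B_1\times\dots\times B_n)/G,\qquad n\ge0.\tag{2}$$
*Each $B_i$ is $\mathrm{Id}$, $\mathcal P_f^+U$ or $\mathcal DU$ with $U$ connected, and $G\le S_n$ permutes only equal factors. If no quotients are used in building the functor, $G$ can be taken trivial.*

*Proof.* We use structural induction. If the summands of $F$ are $U_k$ for $k\in K$, then
$$\mathcal P_fF\cong\coprod_{J\in\mathcal P_fK}\prod_{k\in J}\mathcal P_f^+U_k,\qquad\mathcal DF\cong\coprod_{p\in\mathcal DK}\prod_{k\in\operatorname{supp}p}\mathcal DU_k.$$
Factors with $U_k=1$ can be omitted. Products distribute over coproducts. A summand of $F^n/G$ is a product $U_{k_1}\times\dots\times U_{k_n}$ modulo the stabilizer of $(k_1,\dots,k_n)$. Substituting normal forms for the $U_{k_i}$ gives (2), with the group generated by their groups and this stabilizer. ∎

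## 4. Constructing Dual Evaluation Functions

We equip the basic functors $\mathcal M_n$, $\mathcal P_f^+$ and $\mathcal D$ with the mean, the maximum and the expectation, respectively. These evaluation functions are well-behaved and continuous, and they commute with adding a constant. We need their classical dualities in the following form.

**Lemma 4.1 (Basic Dualities).** *For every $\top$ and every basic functor $H$, the distance $d^\downarrow(s,t)$ is the supremum of $|\tilde Hf(s)-\tilde Hf(t)|$ over bounded nonexpansive $f\colon X\to[0,\top]$.*

*Proof.* Let $N\le\top$ be finite. For $\mathcal P_f^+$, the distance $d^\downarrow$ is the Hausdorff distance. Use the functions $\min(N,d(-,s))$ and $\min(N,d(-,t))$, and let $N$ increase to $\top$.

For $\mathcal D$, apply the classical Kantorovich–Rubinstein theorem [Vil09] to $\min(d,N)$ on the finite set $Y=\operatorname{supp}s\cup\operatorname{supp}t$. An optimal $f$ can be shifted into $[0,N]$. It extends to $X$ by
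$$x\mapsto\min\bigl(N,\min_{y\in Y}(f(y)+d(x,y))\bigr).$$
The optimal cost is attained at one of the finitely many vertices of the polytope of couplings. Hence it converges to $d^\downarrow(s,t)$ as $N$ increases to $\top$. By Birkhoff's theorem on doubly stochastic matrices, the same argument applies to $\mathcal M_n$. ∎

For the rest of this section let $\top=\infty$. Given a real number $R\ge1$, define
$$q_1=R,\qquad q_{k+1}=k(q_k+1),\qquad L_0=1,\qquad L_k=q_{k+1}L_{k-1}.$$

**Lemma 4.2 (Rulers).** *For every choice of numbers $p_k\in\{q_k,kq_k\}$, $k\ge1$, there is a monotone subadditive function $\rho\colon[0,\infty]\to[0,\infty]$ with the following properties.*

1. *We have $\rho(r)\le r$ for all $r$, with equality for $r\le R$.*
2. *We have $\rho(L_k+r)=p_k+\rho(r)$ for $0\le r\le k$.*
3. *The function $\rho$ is continuous, also at $\infty$, and $\rho(\infty)=\infty$.*

*Proof.* Think of buying length, either loose at unit price or in blocks of length $L_k$ and price $p_k$. For finite $r$ let
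$$\rho(r)=\inf\Bigl\{x+\sum_kn_kp_k\ \Bigm|\ x\ge0,\ n_k\in\mathbb N\text{ almost all zero},\ x+\sum_kn_kL_k\ge r\Bigr\},$$
and put $\rho(\infty)=\infty$. This function is monotone and subadditive. Property 1 holds because every block costs at least $R$.

In property 2, the inequality $\le$ follows by adding one block. For the converse, consider a purchase of length at least $L_k+r$, and note that $p_k+\rho(r)\le q_{k+1}$.

- If it contains a block with index greater than $k$, its price is at least $q_{k+1}$.
- If it contains a block with index $k$, removing that block shows that its price is at least $p_k+\rho(r)$.
- Otherwise every unit of length costs at least $1/L_{k-1}$, so its price is at least $L_k/L_{k-1}=q_{k+1}$.

Finally, subadditivity and property 1 make $\rho$ nonexpansive, and $\rho(L_k)=p_k\to\infty$. This gives property 3. ∎

**Theorem 4.3 (Duality for Coproducts of Products).** *Let $\top=\infty$ and let*
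$$F=\coprod_{\alpha\in I}\prod_{j\in J_\alpha}H_j$$
*be slim, where the $J_\alpha$ are disjoint finite sets and each $H_j$ is basic with evaluation function $\lambda_j$. For all weights $\omega_j\in(0,\infty)$ and all $R\ge1$ there are functions $\rho_j$ as in Lemma 4.2 such that*
$$ev\bigl((u_j)_{j\in J_\alpha}\bigr)=\max_{j\in J_\alpha}\omega_j\,\rho_j(\lambda_j(u_j))\qquad(\max\emptyset=0)$$
*is well-behaved, continuous and dual. Within a summand,*
$$d^\uparrow(s,t)=d^\downarrow(s,t)=\max_{j\in J_\alpha}\omega_j\,\rho_j\bigl(d^\downarrow(s_j,t_j)\bigr).\tag{3}$$

*Proof.* There are at most $\mathfrak c$ indices $j$, so we can regard them as distinct infinite binary sequences. Enumerate the finite binary words as $\sigma_1,\sigma_2,\dots$. Call $j$ *selected at stage $k$* if $\sigma_k$ is a prefix of $j$. Define $\rho_j$ by taking $p_k=kq_k$ at these stages and $p_k=q_k$ at all others. Given $j$ and finitely many other indices, there are infinitely many stages that select $j$ and none of the others.

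Monotonicity, subadditivity, W3 and continuity are inherited from the $\lambda_j$ and $\rho_j$. Couplings within a summand are tuples of couplings, which can be chosen independently. Since the $\rho_j$ are monotone and continuous, this gives the second equality in (3).

For the first equality, fix $j\in J_\alpha$ and a nonexpansive $f\colon X\to[0,M]$ with $M$ finite. After exchanging $s$ and $t$ if necessary, we have
$$\delta=\tilde H_jf(t_j)-\tilde H_jf(s_j)\ge0.$$
Choose a large stage $k$ that selects $j$ and no other index in $J_\alpha$, and put
$$f_k=f+L_k-\tilde H_jf(s_j).$$
For large $k$ this is a nonnegative nonexpansive function, and $\delta\le k$. Its values under $\tilde H_j$ at $s_j$ and $t_j$ are $L_k$ and $L_k+\delta$. By Lemma 4.2, the $j$-th terms of $\tilde Ff_k(s)$ and $\tilde Ff_k(t)$ are
$$\omega_jkq_k\qquad\text{and}\qquad\omega_j\bigl(kq_k+\rho_j(\delta)\bigr).$$
Since $f_k\le L_k+M$, the term of any other index $i\in J_\alpha$ is at most $\omega_i(q_k+M)$. For large $k$ the $j$-th term is therefore the maximum in both evaluations, and $d^\uparrow(s,t)\ge\omega_j\rho_j(\delta)$. Taking the supremum over $f$ by Lemma 4.1, and then the maximum over $j$, gives $d^\uparrow(s,t)\ge d^\downarrow(s,t)$.

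It remains to consider $s$ and $t$ in different summands $\alpha$ and $\beta$. As $F$ is slim, we may assume that there is some $j\in J_\alpha$. Use the constant test function $L_k$ at stages that select $j$ and no index in $J_\beta$. Its evaluations differ by at least $(k\omega_j-\max_{i\in J_\beta}\omega_i)q_k$, which tends to infinity. Hence $d^\uparrow(s,t)=\infty=d^\downarrow(s,t)$. ∎

On spaces of diameter at most $R$, formula (3) is the weighted maximum of the usual distances. Thus duality is obtained by changing the evaluation function only at large values.

**Corollary 4.4 (Behavioral Metrics).** *In Theorem 4.3, both liftings induce the same behavioral distance. It vanishes exactly on behaviorally equivalent states.*

*Proof.* The basic liftings preserve metrics, so by (3) the common lifting does too. The final chain of a finitary functor converges [Wor05]. Under these two hypotheses, the Final Coalgebra Metric theorem of [BBKK18] states that distance zero coincides with behavioral equivalence. ∎

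## 5. Obstructions to Duality

Let $\top$ be arbitrary, and let $ev$ be a continuous well-behaved evaluation function for a standard functor $F$. Fix a summand $T$ of the form (2) with $n\ge1$. We write its elements as $[u_1,\dots,u_n]$ and call the positions *slots*.

### 5.1. Test Spaces

For a connected functor $B$ and $u,u'\in B[0,\top]$, write $u\preceq u'$ if $u=Bf(t)$ and $u'=Bf'(t)$ for some $t$ and some $f\le f'$. We always have $\eta0\preceq u$. By taking disjoint unions of the domains of the functions, $\preceq$ passes entrywise to tuples, finite sets and convex combinations, with repeated entries allowed. By W1, $ev$ is monotone for $\preceq$. Define
$$\Phi_i(u)=ev[\eta0,\dots,u,\dots,\eta0]\quad(u\text{ in slot }i),\qquad\alpha_i(r)=\Phi_i(\eta r).$$
Then $ev[u_1,\dots,u_n]\ge\Phi_i(u_i)$, and $\Phi_{g(i)}=\Phi_i$ for $g\in G$.

Each $\alpha_i$ is monotone, subadditive, positive for $r>0$, and tends to zero at zero. It is therefore finite and continuous at finite arguments. Fix numbers
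$$0<\ell<\top,\qquad m=\min_i\alpha_i(\ell),\qquad0<v<m.$$
Let $r_i\in(0,\ell)$ be the least number with $\alpha_i(r_i)=v$.

Our test spaces are finite metric spaces of diameter at most $\ell$. They may contain *markers*, which are points at distance $\ell$ from all other points. A nonexpansive function on such a space is finite-valued or constantly $\infty$, and we can ignore the latter.

A coupling of $[s_1,\dots,s_n]$ and $[t_1,\dots,t_n]$ is given by some $h\in G$ together with couplings of $s_i$ and $t_{h(i)}$ for all $i$. If $s_i=\eta z$ for a marker $z\notin\operatorname{supp}t_{h(i)}$, its cost is at least $m$.

**Lemma 5.1 (Four Points).** *For $0<r,r'\le\ell$, define a metric on $\{a,b,c,e\}$ by*
$$d(a,b)=r,\quad d(c,e)=r',\quad d(a,c)=d(a,e)=\max(r,r'/2),\quad d(b,c)=d(b,e)=r'/2.$$
*Put $\delta=\frac12\min(r,r'/2)$. Every real-valued nonexpansive $f$ satisfies*
$$|f(a)-f(b)|\le r-\delta\qquad\text{or}\qquad|f(c)-f(e)|\le r'-\delta.$$

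*Proof.* The triangle inequalities are immediate. The sum $|f(a)-f(b)|+|f(c)-f(e)|$ is the larger of
$$|f(a)-f(e)+f(c)-f(b)|\qquad\text{and}\qquad|f(a)-f(c)+f(e)-f(b)|.$$
Both are at most $\max(r,r'/2)+r'/2=r+r'-2\delta$. ∎

### 5.2. Symmetry Groups

**Lemma 5.2 (Symmetry Groups).** *If $ev$ is dual, then $G$ is the product of the full symmetric groups on its orbits.*

*Proof.* We identify $x\in X^n$ with $[\eta x_1,\dots,\eta x_n]$. Couplings of $x$ and $y$ are then given by elements $h\in G$, which match $x_p$ with $y_{h(p)}$.

Suppose that $h$ matches equal points except in two slots in the orbit of $i$, where it matches $z$ with $z'$ and $z'$ with $z$. We then say that $h$ *swaps* $z$ and $z'$. A test function increases in at most one of the two slots and decreases in at most one. So (1) gives
$$|\tilde Ff(x)-\tilde Ff(y)|\le\alpha_i(|f(z)-f(z')|).\tag{4}$$

Let $i\ne j$ lie in the same orbit. We show that $(i\,j)\in G$. Call $g\in G$ *extremal* if $g(i)=j$ and $g$ has as many cycles as possible subject to this condition. Fixed points count as cycles.

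*Claim 1. Every extremal $g$ has $(i\,j)$ as a cycle.*

Suppose that the cycle $C$ through $i$ has length at least three. Take points $a,b,c$ at mutual distance $r_i$. Let $x_i=a$, $x_j=b$, and $x_p=c$ on the rest of $C$. Fill each other cycle of $g$ with a marker of its own. Let $y$ be $x$ with the entries in slots $i$ and $j$ exchanged.

The identity swaps $a$ and $b$, the permutation $g$ swaps $b$ and $c$, and $g^{-1}$ swaps $a$ and $c$. Every nonexpansive function takes values within $r_i/2$ of each other on two of these points. By (4),
$$d^\uparrow(x,y)\le\alpha_i(r_i/2)<v.$$

A coupling $h$ of cost less than $v$ must preserve all marked cycles and match equal points on $C$. It therefore exchanges $i$ and $j$ and preserves the nonempty set $C\setminus\{i,j\}$. Then $h$ has more cycles than $g$, which is impossible. Hence $d^\downarrow(x,y)\ge v$, contradicting duality.

*Claim 2. An extremal $g$ has no other nontrivial cycle.*

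Suppose that $C'$ is such a cycle, and pick $k\in C'$. Take the space of Lemma 5.1 with $r=r_i$ and $r'=r_k$. Let $x_i=a$, $x_j=b$, $x_k=c$, and $x_p=e$ on the rest of $C'$. Fill each remaining cycle with its own marker, and again obtain $y$ by exchanging the entries in slots $i$ and $j$.

The identity swaps $a$ and $b$, while $g$ swaps $c$ and $e$. By (4) and Lemma 5.1,
$$d^\uparrow(x,y)\le\max\bigl(\alpha_i(r_i-\delta),\alpha_k(r_k-\delta)\bigr)<v.$$

By duality there is a coupling $h$ of cost less than $v$. It preserves the marked cycles, and hence the set $S=\{i,j\}\cup C'$. Every point other than $a$ has distance at least $r_i$ from $a$, so $h(i)=j$. No slot in $C'$ can match $c$ with $e$ or $e$ with $c$, since this would cost at least $\alpha_k(r_k)=v$. Thus $h(k)\in\{k,i\}$.

If $h(k)=k$, then $h$ has at least two cycles in $S$ and is extremal. By Claim 1 it has the cycle $(i\,j)$. It then has at least three cycles in $S$, contradicting the extremality of $g$.

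If $h(k)=i$, then the slot $h^{-1}(k)$ cannot contain $e$, so it is $j$. Now $(i\,j\,k)$ is a cycle of $h$, and $h$ preserves $C'\setminus\{k\}$. So $h$ is extremal, contradicting Claim 1.

The two claims give $g=(i\,j)$. ∎

### 5.3. Nested Branching

For distributions we use bounded-degree expanders [HLW06] in the following form. There are $\Delta\in\mathbb N$ and $\kappa\in(0,1]$ and arbitrarily large connected graphs of degree at most $\Delta$ with this property: if a vertex set has density $p$, then the set together with its neighbors has density at least $p+\kappa p(1-p)$.

**Lemma 5.3 (Nested Branching).** *If some $B_i$ is $\mathcal P_f^+U$ or $\mathcal DU$ with $U\not\cong\mathrm{Id}$, then the two liftings are not uniformly equivalent.*

*Proof.* Some element of $U$ has at least two points in its support, since otherwise $\eta$ would be an isomorphism. Hence there is $w\in U\{0,1\}$ with full support. Write $w(x,y)$ for its image under $0\mapsto x$, $1\mapsto y$. Note that $w(x,x)=\eta x$.

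We construct $s,t\in TX$ by specifying slot $i$ and putting distinct markers in the other slots, the same ones in $s$ and $t$. A coupling of cost less than $m$ must then have $h=\mathrm{id}$.

*The case $B_i=\mathcal P_f^+U$.* Let $d(a,b)=\ell$ and
$$s_i=\{\eta a,\eta b,w(a,b)\},\qquad t_i=\{\eta a,\eta b\}.$$
For every $f$, the element $w(f(a),f(b))$ lies between $\eta f(a)$ and $\eta f(b)$ with respect to $\preceq$. The images of $s_i$ and $t_i$ are therefore related by $\preceq$ in both directions, and $d^\uparrow(s,t)=0$.

A coupling of $s_i$ and $t_i$ contains a coupling of $w(a,b)$ with $\eta a$ or $\eta b$, and at least one other element. Its image under $B_id$ thus lies $\preceq$-above $\{\eta0,w(0,\ell)\}$ or $\{\eta0,w(\ell,0)\}$. By W3, $\Phi_i$ is positive on both sets. Hence $d^\downarrow(s,t)>0$.

*The case $B_i=\mathcal DU$.* Given $0<\varepsilon<\ell$, equip an expander with $\varepsilon$ times its graph distance, truncated at $\ell$. Since degrees are bounded, we can choose it so large that at least half of all ordered pairs of vertices have distance $\ell$.

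Let $x$ and $z$ be uniformly random vertices. Let $y$ equal $x$ with probability $1-\kappa$, and otherwise be an independent uniform vertex. Define $s_i$ as the law of $w(x,y)$ and $t_i$ as the law of $\eta z$.

Let $f$ be nonexpansive and $\xi\in\mathbb R$, and let $p$ be the density of $\{f>\xi\}$. On all neighbors of this set we have $f>\xi-\varepsilon$. Thus
$$\Pr[\max(f(x),f(y))>\xi]=p+\kappa p(1-p)\le\Pr[f(z)+\varepsilon>\xi].$$
By this stochastic domination, we can couple $(x,y)$ with $z$ so that $\max(f(x),f(y))\le f(z)+\varepsilon$. The law of $w((x,z),(y,z))$ is then a coupling of $s_i$ and $t_i$ on whose support $f\pi_1\le f\pi_2+\varepsilon$. Applying the same argument to $-f$ gives a coupling with the opposite inequality. By (1),
$$d^\uparrow(s,t)\le\alpha_i(\varepsilon).$$

In any coupling of $s_i$ and $t_i$, mass at least $\kappa/2$ couples an element $w(x,y)$ with $d(x,y)=\ell$ to some $\eta z$. The image of such an atom under $Ud$ is $w(d(x,z),d(y,z))$, which lies above $w(\ell/2,0)$ or $w(0,\ell/2)$. One of these alternatives has mass at least $\kappa/4$. Writing $\delta_u$ for a Dirac distribution, we obtain
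$$d^\downarrow(s,t)\ge\min\Bigl(m,\ \min_{u\in\{w(\ell/2,0),\,w(0,\ell/2)\}}\Phi_i\bigl(\tfrac\kappa4\delta_u+(1-\tfrac\kappa4)\delta_{\eta0}\bigr)\Bigr).$$
This bound is positive and independent of $\varepsilon$, whereas $\alpha_i(\varepsilon)\to0$. ∎

**Lemma 5.4 (Interchangeable Slots).** *If $ev$ is dual, then $G$ fixes every slot $i$ with $B_i\in\{\mathcal P_f^+,\mathcal D\}$.*

*Proof.* Otherwise Lemma 5.2 gives a transposition $(i\,j)\in G$. Let $w(x,y)$ be $\{x,y\}$ or $\frac12\delta_x+\frac12\delta_y$, as appropriate, and put $\beta(r)=\Phi_i(w(r,0))$. Like $\alpha_i$, this function is monotone, continuous and positive for $r>0$. Choose $0<v'<\min(m,\beta(\ell))$, and let $r$ be least with $\beta(r)=v'$.

Use Lemma 5.1 with $r'=r$. Put distinct markers in all slots other than $i$ and $j$, and let
$$s_i=w(a,c),\quad s_j=w(b,e),\qquad t_i=w(a,e),\quad t_j=w(b,c).$$
With $h=\mathrm{id}$ there is a coupling that moves $c$ to $e$ in one slot, moves $e$ to $c$ in the other, and fixes everything else. With $h=(i\,j)$ there is a similar coupling for $a$ and $b$. By (1) and Lemma 5.1,
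$$d^\uparrow(s,t)\le\beta(3r/4)<v'.$$

A coupling of cost less than $m$ has $h\in\{\mathrm{id},(i\,j)\}$. It therefore couples $w(a,c)$ with $w(a,e)$ or with $w(b,c)$. In the first case $c$ must move by distance $r$, and in the second case $a$ must. Either way the image of this slot under $B_id$ lies above $w(r,0)$. Hence $d^\downarrow(s,t)\ge v'$, a contradiction. ∎

### 5.4. The Classification

**Theorem 5.5 (Classification).** *Let $F$ be a standard functor.*

1. *For $\top=\infty$, it has a continuous dual evaluation function if and only if it is slim and each summand is isomorphic to a finite product of basic functors.*
2. *For $\top<\infty$, it has one if and only if it is isomorphic to $\emptyset$, $1$, $H$ or $1+H$ with $H$ basic.*

*Proof.* Suppose that $ev$ is continuous and dual. By Lemma 3.3, $F$ is slim. By Lemma 5.3, every $B_i$ in (2) is $\mathrm{Id}$, $\mathcal P_f^+$ or $\mathcal D$. By Lemmas 5.2 and 5.4, the group $G$ fixes the slots of the last two kinds and turns each orbit of identity slots into a factor $\mathcal M_k$. Together with Theorem 4.3 this proves part 1.

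Now let $\top<\infty$. For a connected summand $T$, the function $\tau_T$ is continuous on $[0,\top]$ and vanishes only at zero. For two connected summands we thus have $|\tau_T-\tau_{T'}|<\top$ everywhere. By compactness the supremum is also less than $\top$, so duality fails on a one-point space. Hence there is at most one connected summand.

Suppose that this summand is a product of two connected functors, and put $\varphi(a,b)=ev(\eta a,\eta b)$. Take points $x,y$ at distance $\top$, and let $s=(\eta x,\eta y)$ and $t=(\eta y,\eta x)$. Then
$$d^\downarrow(s,t)=\varphi(\top,\top),\qquad d^\uparrow(s,t)=\sup_{a,b\in[0,\top]}|\varphi(a,b)-\varphi(b,a)|.$$
The function $\varphi$ is continuous by subadditivity, and its values lie in $(0,\varphi(\top,\top)]$ away from the origin. By compactness, $d^\uparrow(s,t)<d^\downarrow(s,t)$. So the summand has just one basic factor.

Conversely, $\emptyset$ and $1$ are trivial, and Lemma 4.1 covers $H$. For $1+H$, evaluate the constant to zero. The constant test function $\top$ then separates the two summands by $\top$. ∎

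**Corollary 5.6 (Functors without Quotients).** *Let $\top=\infty$, and let $F$ be a standard functor built without quotients. If some continuous evaluation function has uniformly equivalent liftings, then some continuous evaluation function is dual.*

*Proof.* The groups in (2) are trivial. By Lemmas 3.3 and 5.3, Theorem 4.3 applies. ∎

**Example 5.7 (Continuity Is Needed).** The functor $\mathcal M_2\mathcal M_2$ is $X^4/G$ for the dihedral group $G$ of order eight. By Lemma 5.2 it has no continuous dual evaluation function. We give a discontinuous one.

An element consists of two *blocks* of two entries each. Fix a finite $\nu>0$ with $2\nu\le\top$, and let $ev$ be $\nu$ times the largest number of nonzero entries in a block. This function is well-behaved.

Both liftings are unchanged if we identify points at distance zero, so assume that $d$ is a metric. Let $N_s(A)$ be the largest number of entries of a block of $s$ that lie in $A$. On the finite set $Y=\operatorname{supp}s\cup\operatorname{supp}t$, the test function $d(-,Y\setminus A)$ is nonzero exactly on $A$. Hence
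$$d^\uparrow(s,t)=\nu\max_{A\subseteq Y}|N_s(A)-N_t(A)|.$$
Both distances take values in $\{0,\nu,2\nu\}$.

If $d^\downarrow(s,t)=2\nu$, then each of the two matchings of blocks contains a disjoint pair. These two pairs share a block, which is disjoint from both blocks on the other side. Taking it as $A$ gives $d^\uparrow(s,t)=2\nu$.

It remains to see that $N_s$ determines $s$. It determines the support, and also the inclusion-minimal blocks, which are the minimal sets $A$ with $N_s(A)=2$. If there is only one minimal block, the other block is the whole support. A two-element multiset is determined by its underlying set, so we recover $s$. Thus $s\ne t$ implies $d^\uparrow(s,t)\ge\nu$, and duality follows.

## 6. Duality up to a Factor

In this section $\top=\infty$, and functors need not be standard. Let $T$ be connected. For $u,u'\in T[0,\infty)$ put
$$\vec e(u,u')=\inf_\chi\max\{b\ominus a\mid(a,b)\in\operatorname{supp}\chi\},$$
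where $\chi$ ranges over the couplings of $u$ and $u'$. For $s,t\in TX$ define
$$d^\infty(s,t)=\inf_\chi\max d[\operatorname{supp}\chi],$$
$$d^{\mathrm{line}}(s,t)=\sup_f\max\bigl(\vec e(Tf(s),Tf(t)),\ \vec e(Tf(t),Tf(s))\bigr),$$
where $\chi$ couples $s$ and $t$, and $f$ is bounded and nonexpansive. Neither definition involves an evaluation function.

**Definition 6.1 (Bounded Slicing).** A connected functor has *bounded slicing* if there is a finite $C$ such that $d^\infty\le C\,d^{\mathrm{line}}$ for all pseudometric spaces.

We will use that, for finite-valued $f,f'$ with $f'\le f+r$,
$$\vec e(u,Tf'(t))\le\vec e(u,Tf(t))+r,\qquad\vec e(Tf(t),u)\le\vec e(Tf'(t),u)+r.\tag{5}$$
For the first inequality, weak pullback preservation lifts a coupling of $u$ and $Tf(t)$ to an element of $T([0,\infty)\times X)$ with marginals $u$ and $t$. Push this element forward along $\mathrm{id}\times f'$. The second inequality is proved in the same way.

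**Theorem 6.2 (Approximate Duality).** *Let $\top=\infty$, and suppose that each summand of $F$ preserves finite sets. The following are equivalent.*

1. *For every $\varepsilon>0$ there is a continuous well-behaved evaluation function with $d^\downarrow\le(1+\varepsilon)d^\uparrow$ on all spaces.*
2. *Some continuous well-behaved evaluation function has uniformly equivalent liftings.*
3. *The functor $F$ is slim, and each connected summand has bounded slicing.*

*Proof.* Clearly 1 implies 2.

*2 implies 3.* Slimness follows from Lemma 3.3. Suppose that a summand $T$ does not have bounded slicing. For every $C$ there are $d,s,t$ and a finite $r$ with $C\,d^{\mathrm{line}}(s,t)<r\le d^\infty(s,t)$. Replace $d$ by $\min(d/r,1)$. Then $d^\infty(s,t)=1$ and $d^{\mathrm{line}}(s,t)<1/C$.

By (1), we have $d^\uparrow(s,t)\le\tau_T(1/C)$, which tends to zero as $C\to\infty$. Every coupling of $s$ and $t$ contains a pair at distance one. Bounding $d$ below by the indicator of these pairs gives
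$$d^\downarrow(s,t)\ge\min\{ev(u)\mid u\in T\{0,1\},\ 1\in\operatorname{supp}u\}.$$
This minimum is positive because $T\{0,1\}$ is finite. That contradicts 2.

*3 implies 1.* First consider a connected summand $T$ with slicing constant $C\ge2$. Let $0<\varepsilon<1$, choose $0<\gamma<1$ with $C^\gamma\le1+\varepsilon$, and put $\theta(r)=r^\gamma$. Write $\|u\|=\max\operatorname{supp}u$.

There are countably many pairs $(u,R)$ with $R$ a positive integer and $u\in T(\mathbb Q\cap[0,R])$. List them as $(u_k,R_k)_{k\ge1}$, each infinitely often. Choose numbers $A_k>0$ with
$$A_{k+1}>2(A_k+2R_k),\qquad\sum_{l\le k}\theta(R_l)\le\frac\varepsilon k\,\theta(A_k).$$
Let $u_k+A_k$ be the translate of $u_k$ by $A_k$. For $\|u\|<\infty$ define
$$\beta_k(u)=\theta\bigl(\min(R_k,\vec e(u_k+A_k,u))\bigr),\qquad ev(u)=\theta(\|u\|)+(1-\varepsilon)\sum_k\beta_k(u).$$
For $\|u\|=\infty$ put $ev(u)=\infty$.

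We have $\beta_k(u)=0$ if $\|u\|\le A_k$, and $\beta_k(u)=\theta(R_k)$ if $\|u\|\ge A_k+2R_k$. Consequently
$$\theta(\|u\|)\le ev(u)\le(1+\varepsilon)\,\theta(\|u\|),\qquad\lim_{r\to\infty}\tau_T(r)/r^\gamma=1.\tag{6}$$
This gives W3 and continuity, and (5) gives W1.

For subadditivity it suffices to treat $h=f+g$, where $a=\|Tf(t)\|$ is finite and at least $r=\|Tg(t)\|$. Then $a\le\|Th(t)\|\le a+r\le2a$. By concavity,
$$\theta(a+r)-\theta(a)\le(2^\gamma-1)\theta(r)\le\varepsilon\theta(r).$$
The interval $[a,2a]$ meets at most one of the intervals $[A_k,A_k+2R_k]$. So at most one $\beta_k$ differs between $Tf(t)$ and $Th(t)$, and by (5) it increases by at most $\theta(r)$. Altogether,
$$ev(Th(t))-ev(Tf(t))\le\theta(r)\le ev(Tg(t)).$$
Thus $ev$ is well-behaved. By (6) and bounded slicing,
$$d^\downarrow\le(1+\varepsilon)\,\theta(d^\infty)\le(1+\varepsilon)^2\,\theta(d^{\mathrm{line}}).$$

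We next bound $d^\uparrow$ from below. Let $f$ be bounded and nonexpansive with $q=\vec e(Tf(s),Tf(t))>0$, and let $0<\delta<q$. Choose a rational-valued $f'$ with $f\le f'\le f+\delta$, and an integer $R\ge\sup f'$. Let $k$ be an index with $(u_k,R_k)=(Tf'(s),R)$, and use the test function $f+A_k$.

The term $\beta_k$ vanishes on the image of $s$. By (5) it is at least $\theta(q-\delta)$ on the image of $t$. Both images have norm in $[A_k,A_k+R]$, so all other $\beta_l$ agree on them. Hence
$$d^\uparrow(s,t)\ge(1-\varepsilon)\,\theta(q-\delta)-\bigl(\theta(A_k+R)-\theta(A_k)\bigr).$$
The last term tends to zero along the infinitely many admissible $k$. Letting $\delta\to0$, taking the supremum over $f$, and using symmetry in $s$ and $t$, we get $d^\uparrow\ge(1-\varepsilon)\theta(d^{\mathrm{line}})$. Therefore
$$d^\downarrow\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\,d^\uparrow,$$
and the factor tends to one as $\varepsilon\to0$.

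For general $F$, perform this construction on every connected summand $T$, and multiply the results by pairwise distinct constants $\nu_T\in[1,2]$. This is possible since $F$ is slim. Evaluate the constant summand, if there is one, to zero. By (6), $\tau_T(r)\sim\nu_Tr^{\gamma_T}$, so the difference of any two functions $\tau_T$ is unbounded. Constant test functions then give $d^\uparrow=\infty$ between different summands. ∎

**Corollary 6.3 (Analytic Functors).** *For $\top=\infty$, every slim analytic functor admits continuous duality up to every factor $1+\varepsilon$. It admits exact continuous duality if and only if each of its groups is the product of the symmetric groups on its orbits.*

*Proof.* The second statement follows from Lemma 5.2 and Theorem 4.3. For the first, we show that $X^n/G$ has bounded slicing with $C=N^2$, where $N=2n$.

Let $0<r\le d^\infty(s,t)$ be finite. Join two entries of $s$ or $t$ if their distance is less than $r/N$. Each connected component has diameter less than $r$. Give the components distinct labels from $\{0,\dots,N-1\}$, and let $f$ be $r/N^2$ times the label. This function is nonexpansive, and it extends to a bounded nonexpansive function on $X$.

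Every coupling matches two entries at distance at least $r$, and these have different labels. By symmetry, assume that the sum of labels in $t$ is at least that in $s$. Then every coupling increases the label in some slot. Hence $d^{\mathrm{line}}(s,t)\ge r/N^2$. ∎

## 7. Conclusion, Related and Future Work

For standard functors, we have determined exactly when the comparison theorem of [BBKK18] can be made an equality by a continuous evaluation function. With $\top=\infty$, the failures for the squaring functor and for subdistributions disappear under a suitable choice of evaluation function. With $\top<\infty$, they persist for every continuous choice.

### 7.1. Related Work

The closest earlier work is that of Humeau, Petrişan and Rot [HPR25]. They show that correspondences between one Wasserstein evaluation function and a set of Kantorovich evaluation functions are closed under products and coproducts. Their idea of testing one component at a time also underlies Theorem 4.3. We realize all these tests within a single evaluation function, which is used on both sides, and we prove a converse. The product and coproduct dualities in [BBKK18] concern bifunctors, where each argument receives its own test function.

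Wild and Schröder [WS22] and Goncharov, Hofmann, Nora, Schröder and Wild [GHN+23] represent general lax extensions and liftings in Kantorovich form, using large families of modalities. The functions $\vec e(u,-)$ of Section 6 are a unary version of the Moss modalities in [WS22]. Replacing a distance by a small power to reduce distortion is the familiar snowflake construction.

Wild, Schröder, Nora, König and Forster [WSN+25] prove duality for the Lévy–Prokhorov distance and for the convex powerset functor, and refute it for the $p$-Wasserstein evaluation function with $p>1$. Their results concern particular evaluation functions, while our obstructions apply to all continuous ones.

D'Angelo et al. [DGK+24] show failures of compositionality for Kantorovich liftings of combinations of powersets and distributions. Lemma 5.3 is a related obstruction. The use of expanders to limit what Lipschitz functions can detect is classical in the theory of metric embeddings [LLR95].

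### 7.2. Future Work

We have not classified exact duality for arbitrary functors. The convex powerset of [WSN+25] shows that there are further examples outside the standard class. Theorem 6.2 does reach beyond this class, but it concerns approximate duality and needs a finiteness assumption. A classification that includes discontinuous evaluation functions is also open, and Example 5.7 shows that its answer must differ from Theorem 5.5.
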